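\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Given a colouring of the positive integers, we count the even numbers up to $N$ which are not sums of two distinct integers of the same colour. For $k$ colours, Erd\H{o}s, S\'ark\"ozy and S\'os bounded this count by $O_k(N^{1-2^{-k-1}})$, and gave examples where it is at least of order $\log N$.

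We show that with four colours it can be as large as $N^{c/(\log\log N)^2}$, and that it can be a power of $N$ once the number of colours grows like an iterated logarithm of $N$.
\end{abstract}

\title[Exceptions in Roth's problem on monochromatic sums]{Almost polynomially many exceptions in Roth's problem on monochromatic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{Introduction}

Let $\chi$ be a colouring of $\NN=\{1,2,\dots\}$ with $k$ colours. An integer $n$ is a \emph{monochromatic sum} if
$$
 n=x+y \qquad \text{for some } x,y\in\NN \text{ with } x\neq y \text{ and } \chi(x)=\chi(y).
$$
Colouring by parity shows that there need not be any odd monochromatic sums. We therefore look at the set $\cX(\chi)$ of \emph{even} positive integers which are not monochromatic sums, and call its elements \emph{exceptional}. Writing $[N]=\{1,\dots,N\}$, we put
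$$
 F_k(N)=\max_{\chi}\abs{\cX(\chi)\cap[N]},
$$
where the maximum is over all $k$-colourings.

Roth conjectured that the proportion of monochromatic sums is bounded below by a positive constant independent of $k$ (see \cite{Bloom}). Erd\H{o}s, S\'ark\"ozy and S\'os \cite{ESS} proved much more, namely that
\begin{equation}\label{eq:ESS}
 \log N\ll F_k(N)\ll_k N^{1-2^{-k-1}} \qquad (k\geq 2).
\end{equation}
Here $f\ll g$ and $f=O(g)$ mean that $\abs{f}\leq Cg$ for a constant $C$, which is absolute unless a subscript indicates otherwise.

For two colours they showed that the lower bound is the truth: $F_2(N)\ll\log N$. They also counted all monochromatic sums in $[N]$, odd ones included. There are at least $N/2-O(1)$ of these when $k\leq3$, while for $k\geq4$ there can be fewer than $N/2-ck\log N$. We know of no published example, for any fixed $k$, which goes beyond the order $\log N$. The first question below goes back to their paper\footnote{We paraphrase the question from memory. The theorems of \cite{ESS} are quoted as in the review Zbl 689.10061.}.

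\begin{question}
Is $F_k(N)$ bounded by a power of $\log N$ for each fixed $k$? Does $[N]$ at least contain $N/2-(\log N)^{O_k(1)}$ monochromatic sums?
\end{question}

A negative answer would still leave nearly all of the gap in \eqref{eq:ESS} open. Our concern is with the size of $F_k(N)$ itself.

\begin{question}
By \eqref{eq:ESS}, the order of $\log F_k(N)$ lies between $\log\log N$ and $\log N$. Where in this range is it?
\end{question}

It turns out that from four colours onwards the \emph{upper} end is correct, up to a factor $O((\log\log N)^2)$. Thus even a bound of the form $F_k(N)\leq\exp((\log N)^{1-\varepsilon})$ is false.

\begin{theoremA}
There is a constant $c>0$ for which the following statements hold.
\begin{enumerate}[label=\textbf{A\arabic*.}, ref=\textbf{A\arabic*}]
\item\label{A1} There is a $4$-colouring $\chi$ of $\NN$ such that, for all large $N$,
$$
 \abs{\cX(\chi)\cap[N]}\geq N^{c/(\log\log N)^2}.
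$$
In particular, $\log F_k(N)=(\log N)^{1-o(1)}$ for every $k\geq4$.
\item\label{A2} There is a $6$-colouring of $\NN$ such that, for all large $N$, at most $N/2-N^{c/(\log\log N)^2}$ elements of $[N]$ are monochromatic sums.
\item\label{A3} On the other hand, for every $4$-colouring of $\NN$, at least $N/2-O(\log N)$ elements of $[N]$ are monochromatic sums.
\end{enumerate}
\end{theoremA}

The main item is \ref{A1}, which is proved in Section \ref{sec:four}. We recast it as a colouring problem for a graph on a cyclic group, and describe an operation which squares the number of exceptional sums without using any new colours. Items \ref{A2} and \ref{A3} take only a short argument each, given in Section \ref{sec:odd}. The error term in \ref{A3} is optimal, by the example from \cite{ESS} mentioned above.

A genuine power of $N$ can be reached if $k$ is allowed to grow, and extremely slow growth is enough. Define the iterated logarithms by $L_0(N)=N$ and $L_{r+1}(N)=\max(1,\log_2L_r(N))$, and let $\log^*N$ be the least $r\geq1$ with $L_r(N)=1$.

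\begin{theoremB}
Let $N\geq2$.
\begin{enumerate}[label=\textbf{B\arabic*.}, ref=\textbf{B\arabic*}]
\item\label{B1} If $r\geq1$ and $k\geq100(r+L_r(N))$, then $F_k(N)\geq\frac1{16}N^{1/(2r^2+r)}$.
\item\label{B2} In particular, if $k\geq200\log^*N$, then $F_k(N)\geq\frac1{16}N^{1/(3(\log^*N)^2)}$.
\end{enumerate}
\end{theoremB}

This is proved in Section \ref{sec:growing} by a different, explicit construction, in which the exceptional sums lie on a moment curve.

Two points are not settled here. We do not know whether $F_k(N)$ can exceed a fixed power of $N$ when $k$ is fixed, and we have no new bound for $F_3(N)$.

\section{Four colours}\label{sec:four}

This section is devoted to our main construction.

\begin{theorem*}[\ref{A1}, reiterated]
There are $c>0$ and a $4$-colouring $\chi$ of $\NN$ such that $\abs{\cX(\chi)\cap[N]}\geq N^{c/(\log\log N)^2}$ for all large $N$.
\end{theorem*}

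\subsection{Reduction to finite groups}

For a subset $E$ of an abelian group $G$, let $\Gamma(E)$ be the graph with vertex set $G$ in which distinct $x,y$ are adjacent when $x+y=2e$ for some $e\in E$. A colouring of a graph is \emph{proper} if adjacent vertices receive different colours.

\begin{lemma}\label{lem:reduction}
Let $q$ be odd, let $E\subset\ZZ/q\ZZ$, and let $\gamma$ be a proper colouring of $\Gamma(E)$. Colour $\NN$ by $\chi(x)=\gamma(x\bmod q)$. Then $2e\in\cX(\chi)$ for every $e\in[q]$ whose residue lies in $E$.
\end{lemma}
\begin{proof}
Suppose that $2e=x+y$ with distinct $x,y\in\NN$. Then $0<\abs{x-e}<q$, so $x-y=2(x-e)$ is not divisible by $q$. Hence the residues of $x$ and $y$ are adjacent in $\Gamma(E)$, and $\chi(x)\neq\chi(y)$.
\end{proof}

Most of the work lies in the following finite statement.

\begin{proposition}\label{prop:finite}
There is $c_0>0$ such that for every large $M$ one can find an odd $q\leq M$ and a set $E\subset\ZZ/q\ZZ$ with $\abs{E}\geq M^{c_0/(\log\log M)^2}$ for which $\Gamma(E)$ has a proper $4$-colouring.
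\end{proposition}

We will start from a set with two elements and repeatedly take products. For the induction to continue, the colouring must have a prescribed form near $E$, so we first examine that part of the graph.

\subsection{Words and recolouring}

Until the proof of Proposition \ref{prop:finite} is complete, all groups are finite, abelian and of odd order, and $H\geq3$ is a fixed integer. For an integer valued function $U$ on a finite set we write $\norm{U}=\sum_e\abs{U(e)}$, and $\delta_e$ denotes the indicator function of the point $e$.

A \emph{word} over $E\subset G$ is a function $X\colon E\to\ZZ$ such that $\sum_eX(e)=1$ and $X(w)$ is odd for exactly one $w\in E$. We call $w$ the \emph{root} of $X$, and say that $X$ is \emph{positive} or \emph{negative} according to the sign of $X(w)$. The \emph{height} of $X$ is $(\norm{X}-1)/2$, and its \emph{value} is $\sum_eX(e)e\in G$.

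We call $E$ \emph{free} if distinct words of height at most $H$ have distinct values. For free $E$ and $0\leq T\leq H$, let $B_T=B_T(E)$ be the set of values of the words of height at most $T$. A point of $B_H$ comes from a unique word of height at most $H$, so we may speak of positive and negative points.

\begin{observation}\label{obs:signs}
Let $E$ be free and let $x\in B_T$, where $T<H$. Then all neighbours of $x$ in $\Gamma(E)$ lie in $B_{T+1}$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item if $x$ is negative, then all its neighbours are positive;
\item if $x$ is positive, then at most one of its neighbours is positive, and such a neighbour lies in $B_T$;
\item the points of $B_0=E$ are positive, and all their neighbours are negative.
\end{enumerate}
\end{observation}
\begin{proof}
Let $X$ be the word of $x$, with root $w$. The point $2e-x$ is the value of the word $Y=2\delta_e-X$, which has root $w$ and height at most $T+1$. We have $Y(w)=-X(w)$ if $e\neq w$, and $Y(w)=2-X(w)$ if $e=w$. So $X$ and $Y$ have opposite signs, unless $e=w$ and $X(w)=1$. In that case both are positive and $\norm{Y}=\norm{X}$. This gives (i) and (ii). If moreover $X=\delta_w$, then $Y=X$ in that case, which gives (iii).
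\end{proof}

A proper colouring $\gamma\colon G\to\{1,2,3,4\}$ of $\Gamma(E)$ is \emph{standard to height $T$} if every negative point of $B_T$ has colour $4$ and every positive point of $B_T$ has colour $1$ or $2$. A weaker property can be upgraded to this one at a small cost in height.

\begin{lemma}\label{lem:recolour}
Let $E$ be free and let $2\leq T\leq H$. Suppose that $\Gamma(E)$ has a proper $4$-colouring in which no positive point of $B_T$ has colour $4$. Then it has a colouring which is standard to height $T-2$.
\end{lemma}
\begin{proof}
First give colour $4$ to all negative points of $B_{T-1}$. Their neighbours are positive points of $B_T$, so the colouring remains proper.

Now let $S$ be the set of positive points of $B_{T-2}$. By Observation \ref{obs:signs}(ii), a point of $S$ has at most one neighbour in $S$, and its other neighbours are negative points of $B_{T-1}$, which have colour $4$. We may therefore recolour $S$ with the colours $1$ and $2$, keeping the colouring proper.
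\end{proof}

\subsection{Products}

Suppose that $\Gamma(E_1)$ and $\Gamma(E_2)$ have been coloured, and that we wish to colour $\Gamma(E_1\times E_2)$. Colouring by the first coordinate fails only on the edges inside the fibres over the points $v\in E_1$. These fibres could be coloured by the second coordinate. However, a point just outside a fibre has many neighbours in it, and may then see every colour.

To avoid this, we add a third coordinate. It singles out a small part of each fibre, in which no outside point has more than one neighbour, and the rest of the fibre needs only two colours. The next lemma supplies this coordinate. Put
$$
 P=2^{16H+10}.
$$

\begin{lemma}\label{lem:mask}
Let $E_1,E_2$ be sets of size $2^n$, where $n\geq1$. Let $\Pi$ be a set of $20n$ primes larger than $P$, and let $G_0=\prod_{p\in\Pi}\ZZ/p\ZZ$. Then there are subgroups $K_v\leq G_0$, indexed by $v\in E_1$, and a map $g\colon E_1\times E_2\to G_0$ with the following properties.
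\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M1} We have $g(v,u)\in K_v$ for all $v\in E_1$ and $u\in E_2$.
\item\label{M2} If $U\colon E_1\times E_2\to\ZZ$ satisfies $\norm{U}\leq4H+2$ and $\sum_eU(e)g(e)\in K_v$, then $U$ is supported on $\{v\}\times E_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with the usual random construction of a code. Choose subsets $\sigma_v\subset\Pi$ uniformly and independently. For $v\neq v'$, the size of $\sigma_v\setminus\sigma_{v'}$ is binomial with $20n$ trials and mean $5n$. By Fact \ref{fact:Hoeffding}, it is less than $n$ with probability at most $e^{-8n/5}<4^{-n}$. So we can fix the sets $\sigma_v$ in such a way that
$$
 \abs{\sigma_v\setminus\sigma_{v'}}\geq n\qquad\text{whenever } v\neq v'.
$$
Let $K_v$ consist of the elements of $G_0$ whose coordinates at all $p\in\sigma_v$ vanish. Choose the values $g(v,u)\in K_v$ uniformly and independently, so that \ref{M1} holds.

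Fix $v$, and fix $U$ with $\norm{U}\leq4H+2$ such that $U(v',u')\neq0$ for some pair with $v'\neq v$. Condition on all values of $g$ except $g(v',u')$. The coordinates of $g(v',u')$ at the primes $p\in\sigma_v\setminus\sigma_{v'}$ are uniform and independent. Also, $U(v',u')$ is invertible modulo each such $p$, because $4H+2<P$. Hence
$$
 \PP\Big(\sum_eU(e)g(e)\in K_v\Big)\leq P^{-n}.
$$
Each $U$ is a sum of $4H+2$ terms of the form $0$ or $\pm\delta_e$, so the number of pairs $(v,U)$ is at most
$$
 2^n(2\cdot4^n+1)^{4H+2}\leq2^{(16H+9)n}<P^n.
$$
Thus \ref{M2} holds with positive probability.
\end{proof}

\begin{proposition}\label{prop:product}
Let $3\leq T\leq H$ and $n\geq1$. For $i=1,2$, let $E_i\subset G_i$ be a free set of size $2^n$ such that $\Gamma(E_i)$ has a colouring $\gamma_i$ which is standard to height $T$. With $G_0$ and $g$ as in Lemma \ref{lem:mask}, put
$$
 E=\{(v,u,g(v,u)) : v\in E_1,\ u\in E_2\}\subset G_1\times G_2\times G_0.
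$$
Then $E$ is free, and $\Gamma(E)$ has a colouring which is standard to height $T-3$.
\end{proposition}
\begin{proof}
We identify words over $E$ with functions on $E_1\times E_2$. If two words of height at most $H$ have the same value, then their difference $U$ satisfies the hypothesis of \ref{M2} for every $v$. Using two different $v$, we find that $U=0$. So $E$ is free.

\smallskip
\emph{Step 1: definition of the colouring.}
Call a point $x=(x_1,x_2,x_0)$ \emph{outer} if $x_1\notin E_1$. If $x_1\in E_1$, call $x$ \emph{strong} when $x_0\in K_{x_1}$, and \emph{weak} otherwise. On each group of odd order fix a function $s$ with values in $\{1,2\}$ such that $s(z)\neq s(-z)$ for $z\neq0$. Colour the points which are not outer by
$$
 \gamma(x)=
 \begin{cases}
 s(x_0+K_{x_1}) & \text{if $x$ is weak},\\
 \gamma_2(x_2) & \text{if $x$ is strong and } x_2\notin E_2,\\
 s(x_0-g(x_1,x_2)) & \text{if $x$ is strong and } x_2\in E_2.
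 \end{cases}
$$
In the first line, $s$ is the function on $G_0/K_{x_1}$. Let $\gamma_1'$ be $\gamma_1$ with the colours $3$ and $4$ interchanged, and colour the outer points by
$$
 \gamma(y)=
 \begin{cases}
 4 & \text{if $y$ has a strong neighbour of colour $3$},\\
 \gamma_1'(y_1) & \text{otherwise}.
 \end{cases}
$$

\smallskip
\emph{Step 2: neighbours of outer points.}
Let $y$ be an outer point with a neighbour $x$ which is not outer. We claim that $y_1$ is a negative point of $B_1(E_1)$, so that $\gamma_1'(y_1)=3$, and that $y$ has at most one strong neighbour.

Write $x+y=2(v,u,g(v,u))$ and $w=x_1\in E_1$. Then $y_1=2v-w$, and $v\neq w$ because $y$ is outer. So $y_1$ is the value of the negative word $2\delta_v-\delta_w$. Since $E_1$ is free, $y$ determines both $v$ and $w$. If $x$ is strong, then in addition $2g(v,u)-y_0\in K_w$. This cannot hold for two different values $u,u'$, since $U=2\delta_{(v,u)}-2\delta_{(v,u')}$ would then violate \ref{M2} for the subgroup $K_w$. The claim follows.

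\smallskip
\emph{Step 3: the colouring is proper.}
Let $x\neq y$ and $x+y=2(v,u,g(v,u))$.

Suppose first that $x_1=y_1$, so that both equal $v$. By \ref{M1} we have $x_0+y_0\in K_v$. So either both points are weak, and they have different colours by the choice of $s$, or both are strong. In the strong case there are three possibilities.
\begin{itemize}
\item If $x_2=y_2$, then both equal $u$, and $x_0-g(v,u)=-(y_0-g(v,u))\neq0$. The colours differ by the choice of $s$.
\item If $x_2\neq y_2$ and neither lies in $E_2$, the colours differ because $\gamma_2$ is proper.
\item If $x_2\neq y_2$ and, say, $x_2\in E_2$, then $y_2$ is a negative point of $B_1(E_2)$. So $\gamma(y)=4$, while $\gamma(x)\in\{1,2\}$.
\end{itemize}

Suppose next that $x_1\neq y_1$, so that $x_1$ and $y_1$ are adjacent in $\Gamma(E_1)$. By Observation \ref{obs:signs}(iii) they do not both lie in $E_1$, and we may assume that $y$ is outer.
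\begin{itemize}
\item If $x$ is weak, then $\gamma(x)\in\{1,2\}$, while $\gamma(y)\in\{3,4\}$ by Step 2.
\item If $x$ is strong, then it is the only strong neighbour of $y$. So $\gamma(y)=4$ when $\gamma(x)=3$, and $\gamma(y)=3$ otherwise.
\item If $x$ is outer and neither point has a strong neighbour, the colours differ because $\gamma_1'$ is proper.
\item If $x$ is outer and one of the two points, say $y$, has a strong neighbour, then $y_1$ is a negative point of $B_1(E_1)$ and $\gamma(y)\in\{3,4\}$. It follows that $x_1$ is a positive point of $B_2(E_1)$. By Step 2, $x$ has no strong neighbour, so $\gamma(x)=\gamma_1'(x_1)\in\{1,2\}$.
\end{itemize}

\smallskip
\emph{Step 4: the colouring near $E$.}
Let $x\in B_T(E)$, with word $X$. The marginals
$$
 X_1(v)=\sum_{u\in E_2}X(v,u),\qquad X_2(u)=\sum_{v\in E_1}X(v,u)
$$
are words of height at most $T$, with values $x_1$ and $x_2$. Thus $x_i\in B_T(E_i)$ for $i=1,2$.

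If $x$ is strong, then \ref{M2} applied to $U=X$ shows that $X$ is supported on $\{x_1\}\times E_2$. Hence $X$ and $X_2$ have the same sign. As $\gamma_2$ is standard, $x$ has colour $4$ if it is negative, and colour $1$ or $2$ if it is positive. In particular, no strong point of $B_T(E)$ has colour $3$.

Consequently, every outer point $x\in B_{T-1}(E)$ has colour $\gamma_1'(x_1)$, which lies in $\{1,2,3\}$. Weak points have colour $1$ or $2$. We conclude that no positive point of $B_{T-1}(E)$ has colour $4$, and Lemma \ref{lem:recolour} completes the proof.
\end{proof}

We now iterate. The resulting scheme, with one block of extra coordinates for each node of a binary tree, has the same layout as the tree codes of Evans, Klugerman and Schulman (see \cite{Gelles}).

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Let $\ell$ be a large integer and take $H=3\ell+2$, so that $P=2^{48\ell+42}$. We prove the following by induction on $i=0,1,\dots,\ell$. If $q$ is any product of $(10i+1)2^i$ distinct primes larger than $P$, then there is a free set $E\subset\ZZ/q\ZZ$ of size $2^{2^i}$ such that $\Gamma(E)$ has a colouring which is standard to height $3(\ell-i)$.

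For $i=0$ take $E=\{0,1\}$. A word $X$ is determined by the integer $X(1)$, and its value is $X(1)\bmod q$. Since $q>4H+2$, the set $E$ is free. The graph $\Gamma(E)$ is a union of two matchings, so it has a proper colouring with the colours $1$ and $2$. By Lemma \ref{lem:recolour}, it has a colouring which is standard to height $H-2=3\ell$.

To pass from $i<\ell$ to $i+1$, note that
$$
 (10(i+1)+1)2^{i+1}=2\cdot(10i+1)2^i+20\cdot2^i.
$$
Split the prime factors of $q$ into three sets accordingly. By the Chinese remainder theorem, this gives $\ZZ/q\ZZ\cong G_1\times G_2\times G_0$. Apply the inductive hypothesis to $G_1$ and $G_2$, and then Proposition \ref{prop:product} with $n=2^i$ and $T=3(\ell-i)$.

By Fact \ref{fact:primes}, the interval $(P,2P]$ contains at least $(10\ell+1)2^\ell$ primes when $\ell$ is large. Taking $i=\ell$, we obtain a $4$-colourable graph $\Gamma(E)$ with
$$
 \log_2\abs{E}=2^\ell,\qquad \log_2q\leq(10\ell+1)(48\ell+43)2^\ell\leq500\,\ell^22^\ell.
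$$
Given $M$, choose the largest $\ell$ with $500\,\ell^22^\ell\leq\log_2M$. Then $q\leq M$ and $\ell\ll\log\log M$, and the maximality of $\ell$ gives $2^\ell\gg\log M/(\log\log M)^2$.
\end{proof}

\subsection{A single colouring for all scales}

Together with Lemma \ref{lem:reduction}, Proposition \ref{prop:finite} already gives the required bound for $F_4(N)$. It remains to remove the dependence of the colouring on $N$.

\begin{proof}[Proof of Theorem \ref{A1}]
Let $M$ be large and let $\chi$ be any $4$-colouring of $[M]$. We show that $\chi$ extends to $[M^3]$ with at least $M^{c_0/(\log\log M)^2}$ exceptional numbers in $[M^3]$.

Take $q\leq M$, $E$ and a proper $4$-colouring $\gamma$ of $\Gamma(E)$ from Proposition \ref{prop:finite}, and put $Q=2M+1$. For each $a\in[M]$, give the whole residue class $a\bmod Q$ the colour $\chi(a)$, and give the whole class $-a\bmod Q$ some other colour. Give a multiple $Qx$ of $Q$ the colour $\gamma(x\bmod q)$. This extends $\chi$.

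Let $e\in[q]$ have residue in $E$, and let $2Qe=x+y$ with distinct $x,y\in\NN$. If $Q\nmid x$, then $x$ and $y$ lie in opposite non-zero classes modulo $Q$ and have different colours. If $Q\mid x$, they have different colours by Lemma \ref{lem:reduction}. So the $\abs{E}$ numbers $2Qe\leq M^3$ are exceptional.

Now fix a large $M_0$, put $M_{i+1}=M_i^3$, and extend an arbitrary colouring of $[M_0]$ successively to each $[M_i]$. Whether $n$ is exceptional depends only on the colouring of $[n]$. If $M_{i+1}\leq N<M_{i+2}=M_i^9$, the resulting colouring of $\NN$ therefore satisfies
$$
 \abs{\cX(\chi)\cap[N]}\geq M_i^{c_0/(\log\log M_i)^2}\geq N^{c_0/(9(\log\log N)^2)},
$$
as required.
\end{proof}

\section{Counting the odd sums as well}\label{sec:odd}

In this section we count all monochromatic sums, so that missing even sums may be compensated for by odd ones.

\begin{theorem*}[\ref{A2} and \ref{A3}, reiterated]
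For some $6$-colouring and all large $N$, the number of monochromatic sums in $[N]$ is at most $N/2-N^{c/(\log\log N)^2}$. For every $4$-colouring it is at least $N/2-O(\log N)$.
\end{theorem*}

\begin{proof}[Proof of Theorem \ref{A2}]
Let $\chi$ be the colouring from \ref{A1}. Give $2x$ the colour $\chi(x)$, and use two new colours for the classes $1$ and $3$ modulo $4$. No odd number is a monochromatic sum. If $n\in\cX(\chi)$, then $2n$ is not a monochromatic sum of two even numbers. Being divisible by $4$, it is not a monochromatic sum of two odd numbers either. Hence $[N]$ contains at most $N/2-\abs{\cX(\chi)\cap[\lfloor N/2\rfloor]}$ monochromatic sums, and it remains to decrease $c$.
\end{proof}

For \ref{A3}, we reduce to the situation where each parity class carries two colours. There the bound comes from the familiar fact that a triangle cannot be properly $2$-coloured.

\begin{proof}[Proof of Theorem \ref{A3}]
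Let $M=\lfloor N/2\rfloor$, let $E=\{e\in[M]:2e\in\cX(\chi)\}$ and let $m=\abs{E}$. Exactly $M-m$ even elements of $[N]$ are monochromatic sums. So we may assume that fewer than $m$ odd elements of $[N]$ are monochromatic sums, and it suffices to show that $m\ll\log N$.

Call a colour \emph{mixed} if it occurs in $[M]$ on numbers of both parities. Adding a fixed odd element of a mixed colour to its even elements produces distinct odd monochromatic sums in $[N]$, and the same holds with the parities reversed. So a mixed colour occurs fewer than $2m$ times in $[M]$. The set $S$ of elements of $[M]$ with a mixed colour thus has size less than $8m$.

Suppose first that on one of the two parity classes, $[M]\setminus S$ carries at most one colour. If $16m<e\leq M-16m$, then $8m$ of the disjoint pairs $\{e-t,e+t\}$ with $t\in[16m]$ lie in this parity class. One of them avoids $S$, so $e\notin E$. Hence $E$ is covered by two intervals of $16m$ integers each. One of these contains at least $m/8$ elements of $E$ of the same colour. Such elements include no three-term progression $x,e,y$, since $2e=x+y$ would be a monochromatic sum. By Fact \ref{fact:Roth}, $m=O(1)$.

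Otherwise, each parity class carries two colours which are not mixed. This accounts for all four colours, so each parity class in $[M]$ carries exactly two. Let $e_1<e_2<e_3$ be elements of $E$. The integers
$$
 e_1+e_2-e_3<e_1-e_2+e_3<-e_1+e_2+e_3
$$
have the same parity, and their pairwise sums are $2e_1,2e_2,2e_3$. So they cannot all lie in $[M]$. If the first is at most $0$, then $e_3>2e_1$. If the last is at least $M+1$, then $M+1-e_1>2(M+1-e_3)$. In both cases the increasing function $e/(M+1-e)$ more than doubles between $e_1$ and $e_3$. Its values lie between $1/M$ and $M$, so $m\ll\log N$.
\end{proof}

\section{A growing number of colours}\label{sec:growing}

We now turn to the second construction. Item \ref{B2} is the case $r=\log^*N$ of \ref{B1}, so only the latter needs a proof.

\begin{theorem*}[\ref{B1}, reiterated]
If $N\geq2$, $r\geq1$ and $k\geq100(r+L_r(N))$, then $F_k(N)\geq\frac1{16}N^{1/(2r^2+r)}$.
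\end{theorem*}

Fix integers $r,m\geq1$, put $d=2r$, and consider the piece of the moment curve
$$
 C=\{(a,a^2,\dots,a^d) : a\in\ZZ,\ 0\leq a<3^m\}\subset\ZZ^d.
$$

\begin{proposition}\label{prop:curve}
The graph $\Gamma(C)$ on $\ZZ^d$ has a proper colouring with at most $8r+96L_{r-1}(m)$ colours.
\end{proposition}

\subsection{Depth}

We identify a point $x=(x_1,\dots,x_d)\in\ZZ^d$ with the linear functional on the polynomials in $\QQ[t]$ of degree at most $d$ which is given by $x(1)=1$ and $x(t^i)=x_i$. The points of $C$ become the evaluations $\ev_a\colon f\mapsto f(a)$, and the edges of $\Gamma(C)$ are given by $x+y=2\ev_a$. We write $\nu_3$ for the $3$-adic valuation.

For a residue class $u=w+3^j\ZZ$, let $\Lambda_u$ be the additive group generated by the polynomials $((t-w)/3^j)^i$ with $0\leq i\leq d$. By the binomial theorem, it does not depend on the choice of $w\in u$. We say that $x$ \emph{lives on} $u$ if $x(\Lambda_u)\subset\ZZ$. In this case $x(t)\in u$, and $x$ also lives on $w+3^{j'}\ZZ$ for $0\leq j'\leq j$. Every point lives on $\ZZ$, and $\ev_a$ lives on every class containing $a$.

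The \emph{depth} $D(x)$ is the largest $j\leq m$ such that $x$ lives on $x(t)+3^j\ZZ$. A quadratic identity controls how depth interacts with edges.

\begin{lemma}\label{lem:edge}
Let $x+y=2\ev_a$ and $j=D(x)\leq D(y)$. Then $x(t)\equiv y(t)\equiv a\pmod{3^j}$. If $D(x)<D(y)$, then $\nu_3(a-y(t))=j$.
\end{lemma}
\begin{proof}
Put $\xi=x(t)$ and $\eta=y(t)$, so that $\xi+\eta=2a$. Then
$$
 x\big((t-\xi)^2\big)+y\big((t-\eta)^2\big)=2a^2-\xi^2-\eta^2=-\tfrac12(\xi-\eta)^2.
$$
The left hand side is divisible by $3^{2j}$, which proves the first claim. If $D(y)>j$ and $a\equiv\eta\pmod{3^{j+1}}$, then both $y$ and $\ev_a$ live on $a+3^{j+1}\ZZ$. So does $x=2\ev_a-y$, contrary to $D(x)=j$.
\end{proof}

A path in $\Gamma(C)$ is \emph{descending} if the depth strictly increases along it. Many such paths may start from one point, but for a long time they all visit the same depths. We read these depths off from the Hankel determinants
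$$
 \Delta_n(x)=\det\big(x(t^{i+i'})\big)_{0\leq i,i'\leq n}\qquad(1\leq n\leq r),
$$
using the triangular change of basis familiar from the theory of orthogonal polynomials \cite{Szego}.

\begin{lemma}\label{lem:Hankel}
Let $y_0,y_1,\dots,y_r$ be a descending path, and put $j_s=D(y_s)$. Then
$$
 \nu_3(\Delta_n(y_0))=2\sum_{l=0}^{n-1}(n-l)j_l\qquad(1\leq n\leq r).
$$
In particular, $j_0,\dots,j_{r-1}$ are determined by $y_0$.
\end{lemma}
\begin{proof}
Write $y_l+y_{l+1}=2\ev_{a_l}$ for $0\leq l<r$, and put $w=y_r(t)$. By Lemma \ref{lem:edge}, each $y_s$ lives on $w+3^{j_s}\ZZ$, and $\nu_3(w-a_l)=j_l$. For $0\leq i\leq r$ define
$$
 f_i(t)=\prod_{l<i}\frac{t-a_l}{w-a_l}=\prod_{l<i}\Big(1+\frac{t-w}{w-a_l}\Big).
$$
Let $0\leq i,i'\leq r$ and $s=\max(i,i')$. The polynomial $f_if_{i'}$ has degree at most $d$ and vanishes at $a_0,\dots,a_{s-1}$, so
$$
 y_0(f_if_{i'})=(-1)^sy_s(f_if_{i'}).
$$
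Expand $f_if_{i'}$ in powers of $(t-w)/3^{j_s}$. The constant term is $1$. All other coefficients have positive $3$-adic valuation, because $j_l<j_s$ for $l<s$. Since $y_s$ lives on $w+3^{j_s}\ZZ$, we obtain the congruence of $3$-adic integers
$$
 y_0(f_if_{i'})\equiv(-1)^{\max(i,i')}\pmod3.
$$

The matrix $((-1)^{\max(i,i')})_{0\leq i,i'\leq n}$ has determinant $\pm2^n$: subtracting from each row the next one makes it triangular. Hence $\det(y_0(f_if_{i'}))_{0\leq i,i'\leq n}$ has valuation $0$. This determinant equals $\Delta_n(y_0)$ times the square of the product of the leading coefficients of $f_0,\dots,f_n$. The leading coefficient of $f_i$ has valuation $-\sum_{l<i}j_l$, and the formula follows.
\end{proof}

\subsection{The colouring}

\begin{proof}[Proof of Proposition \ref{prop:curve}]
We take the product of two colourings. The first deals with the edges whose ends have equal depth, and the second with all other edges.

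\smallskip
\emph{Equal depths.} By Lemma \ref{lem:edge}, an edge $x+y=2\ev_a$ with both ends of depth $m$ has $a\equiv x(t)\pmod{3^m}$, which determines $a$ from $x$. These edges therefore form a matching, and two colours suffice for them.

For each class $u'$ modulo a power of $3$, the group $\operatorname{Hom}(\Lambda_{u'},\ZZ[\frac13]/\ZZ)$ has no element of order $2$. Fix a function $s_{u'}$ from this group to $\{1,2\}$ which takes different values at $\phi$ and $-\phi$ for $\phi\neq0$. Every point $x$ defines an element $\phi_{u'}(x)$ of the group by restriction, and this element vanishes exactly when $x$ lives on $u'$. Colour a point $x$ of depth $j<m$ by the three values $s_{u'}(\phi_{u'}(x))$, where $u'$ runs over the classes modulo $3^{j+1}$ inside $x(t)+3^j\ZZ$, ordered by their least non-negative elements.

Suppose that $x+y=2\ev_a$ and $D(x)=D(y)=j<m$. By Lemma \ref{lem:edge}, the same three classes are used for $x$ and for $y$, and one of them, say $u'$, contains $a$. Then $\phi_{u'}(x)=-\phi_{u'}(y)\neq0$, so the colours differ. Thus $8$ colours suffice for the first colouring.

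\smallskip
\emph{Unequal depths.} Call $x$ \emph{long} if a descending path with $r$ edges starts at $x$. If $x$ is not long, colour it by the number of edges in a longest descending path starting from it. This takes $r$ colours. If $x$ is long, Lemma \ref{lem:Hankel} assigns to it an increasing tuple $J(x)=(j_0,\dots,j_{r-1})$ with entries in $\{0,\dots,m-1\}$. Give $x$ the colour of $J(x)$ in the colouring of the shift graph from Fact \ref{fact:shift}, using at most $12L_{r-1}(m)$ new colours.

Let $x,y$ be adjacent, with $D(x)<D(y)$. If neither is long, then $x$ has the larger colour. If exactly one is long, they are coloured from disjoint palettes. If both are long, prepend $x$ to a descending path with $r$ edges starting at $y$. This shows that $J(x)=(j_0,\dots,j_{r-1})$ and $J(y)=(j_1,\dots,j_r)$ for some $j_0<\dots<j_r$. These tuples are adjacent in the shift graph, so the colours differ.

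\smallskip
The product colouring is proper, and uses at most $8(r+12L_{r-1}(m))$ colours.
\end{proof}

Finally, we pass from $\ZZ^d$ to a cyclic group. This costs $2d$ more colours.

\begin{proof}[Proof of Theorem \ref{B1}]
For $1\leq i\leq d$ put $R_i=2\cdot3^{mi}$, and choose a prime $q_i\in(2R_i,4R_i]$ by Fact \ref{fact:primes}. These intervals are disjoint, so $\prod_i\ZZ/q_i\ZZ$ is cyclic, of odd order
$$
 q\leq64^r\,3^{m(2r^2+r)}.
$$
Let $E$ be the image of $C$ in this group, so that $\abs{E}=3^m$.

Represent each element $z$ of the group by integers $0\leq z_i<q_i$. If $z_i\leq R_i$ for all $i$, give $z$ the colour of $(z_1,\dots,z_d)\in\ZZ^d$ from Proposition \ref{prop:curve}. Otherwise, take the least $i$ with $z_i>R_i$ and give $z$ the new colour $(i,z_i\bmod2)$.

Let $z\neq z'$ satisfy $z_i+z_i'\equiv2a^i\pmod{q_i}$ for all $i$, where $0\leq a<3^m$. Note that $0\leq2a^i<R_i$. If both points are coloured by the first rule, then $z_i+z_i'<q_i$ for all $i$. The congruences are then equalities, the points are adjacent in $\Gamma(C)$, and their colours differ. If both are coloured by the second rule with the same $i$, then $2R_i<z_i+z_i'<2q_i$. So $z_i+z_i'=q_i+2a^i$ is odd, and again the colours differ. In the remaining cases they differ trivially. Thus $\Gamma(E)$ has a proper colouring with at most $12r+96L_{r-1}(m)$ colours.

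Since $2$ is always exceptional, we may assume that $N^{1/(2r^2+r)}>16$. We have $(2\cdot64^r)^{1/(2r^2+r)}\leq128^{1/3}<16/3$. So there is a largest $m\geq1$ with $2\cdot64^r\,3^{m(2r^2+r)}\leq N$, and it satisfies $3^m\geq\frac1{16}N^{1/(2r^2+r)}$. For this $m$ we have $2q\leq N$. We also have $m\leq\log_2N$, so the number of colours is at most $12r+96L_r(N)\leq k$. Lemma \ref{lem:reduction} now gives $F_k(N)\geq3^m$.
\end{proof}

\appendix
\section{Appendix: Standard facts}

We collect here the classical results used above.

\subsection{Probability and arithmetic}

\begin{fact}[Hoeffding \cite{Hoeffding}]\label{fact:Hoeffding}
If $Z$ is a sum of $K$ independent random variables with values in $\{0,1\}$, then $\PP(Z\leq\EE Z-\lambda)\leq\exp(-2\lambda^2/K)$ for every $\lambda\geq0$.
\end{fact}

\begin{fact}[{\cite[Chpt. XXII]{HW}}]\label{fact:primes}
For every integer $x\geq1$ there is a prime in $(x,2x]$. As $x\to\infty$, the number of such primes is $(1+o(1))x/\log x$.
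\end{fact}

\begin{fact}[Roth \cite{Roth}]\label{fact:Roth}
A subset of $[n]$ which contains no three-term arithmetic progression with non-zero difference has size $o(n)$.
\end{fact}

\subsection{Shift graphs}

The \emph{shift graph} $S(m,r)$ of Erd\H{o}s and Hajnal \cite{EH} has as vertices the increasing $r$-tuples with entries in $\{0,\dots,m-1\}$. It joins $(j_0,\dots,j_{r-1})$ to $(j_1,\dots,j_r)$ whenever $j_0<\dots<j_r$. Its chromatic number is well known to be an iterated logarithm of $m$. As we need a constant which is uniform in $r$, we include the short argument, in the form due to Cole and Vishkin \cite{CV}.

\begin{fact}\label{fact:shift}
The graph $S(m,r)$ has a proper colouring with at most $12L_{r-1}(m)$ colours.
\end{fact}
\begin{proof}
For $r=1$, $m$ colours suffice. Let $\kappa$ be a proper colouring of $S(m,r)$ with at most $12y$ colours, where $y\geq1$, and write the colours as binary strings of length $\lceil\log_2(12y)\rceil$. Colour $(j_0,\dots,j_r)$ by the first position at which $\kappa(j_0,\dots,j_{r-1})$ and $\kappa(j_1,\dots,j_r)$ differ, together with the digit of the former at that position. If $(j_1,\dots,j_{r+1})$ is assigned the same position, it is assigned the opposite digit. So this is a proper colouring of $S(m,r+1)$, and the number of colours is at most $2\lceil\log_2(12y)\rceil\leq12\max(1,\log_2y)$.
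\end{proof}

\end{document}
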